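\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bc}{\mathbb C}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbb V}
\newcommand{\mm}{\mathcal M}
\newcommand{\me}{\mathcal E}
\newcommand{\ma}{\mathcal A}
\newcommand{\pone}{\mathbb P^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title{Theta sections and the canonical basis of tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply-laced group $G$, the theta section on the stack of $G$-bundles over $\pone$ determines one explicit invariant in each triple tensor product. We prove that every dual canonical basis invariant occurs in it, with a nonzero integer coefficient of known sign. We deduce a criterion, in terms of bundles on $\pone$, for the nonvanishing of invariants on any Richardson variety and for the components of Kostant--Kumar modules.
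\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected, simple complex algebraic group of type $A$, $D$ or $E$. Fix opposite Borel subgroups $B,B^-$ meeting in a maximal torus $H$, and write $W$ for the Weyl group and $\fg$ for the Lie algebra of $G$. Let $\{\alpha_i\}_{i\in I}$ be the simple roots and $\{\omega_i\}_{i\in I}$ the fundamental weights. We normalize the invariant form by $\langle\alpha_i,\alpha_i\rangle=2$ and put $\lambda_i=\langle\lambda,\alpha_i\rangle$. The form identifies the weight lattice $P$ with the cocharacter lattice of the adjoint group $G_{ad}$.

For dominant $\lambda\in P$, let $V(\lambda)$ be the irreducible module with highest weight vector $e^\lambda$. Let $U^-$ be the algebra generated by the lowering operators $f_i$, let $\bB$ be its canonical basis, and set
$$\varepsilon_i(b)=\max\{k: b\in f_i^kU^-\}\qquad (b\in\bB).$$
Fix dominant weights $\lambda,\mu,\nu$, and put $\kappa=\nu-\mu$. Define
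$$\bB(\lambda,\mu,\nu)=\{b\in\bB:\ 0\neq be^\lambda\in V(\lambda)_\kappa,\ \ \varepsilon_i(b)\leq\mu_i\text{ for all }i\}.$$
The following combines the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} with the work of Lusztig \cite{L1,L2}.

\begin{theorem}\label{prv}
Attach to a $G$-map $T:V(\mu)\otimes V(\lambda)\to V(\nu)$ the linear form which sends $y\in V(\lambda)$ to the coefficient of $e^\nu$ in $T(e^\mu\otimes y)$. This identifies $\Hom_G(V(\mu)\otimes V(\lambda),V(\nu))$ with the span of the dual canonical basis vectors $b^*\in V(\lambda)^*$, $b\in \bB(\lambda,\mu,\nu)$.
\end{theorem}

We call the elements of this span \emph{invariants}.

In the additive and multiplicative eigenvalue problems, invariants are often produced as theta sections, that is, as sections which vanish exactly where some bundle on $\pone$ acquires cohomology. Belkale and Kumar use such sections to define quantum Levi-movability \cite[\S 3]{BK}. For $\operatorname{SL}_m$, determinantal sections detect every nonzero space of invariants, and this underlies the proofs of saturation by Derksen--Weyman \cite{DW} and Belkale \cite{Be}. These constructions pair the standard representation with an auxiliary filtered vector space, a device which is not available in type $E$. The purpose of this paper is to show that a single theta section, with no auxiliary choices, detects all the invariants in every simply-laced type, and that it sees each element of $\bB(\lambda,\mu,\nu)$ separately.

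For $g\in G$, let $\me(g)$ be the $G_{ad}$-bundle on $\pone$ obtained from the trivial bundle by three elementary modifications in the sense of \cite[\S 6]{BK}. These are of type $\lambda$ along the flag $gB$ at $0$, of type $\mu$ along $B$ at $1$, and of type $-w_o\nu$ along $B^-$ at $\infty$, where $w_o$ is the longest element of $W$. The level one theta section pulls back to a linear form $\theta\in V(\lambda)^*$, and
$$\theta(ge^\lambda)\neq 0\iff \me(g)\text{ is trivial}$$
(Definition \ref{deftheta} and Lemma \ref{cell}). Choose an orientation of the Dynkin diagram, and let $O_b$ be the orbit of quiver representations which corresponds to $b\in\bB$. Our first main theorem is the following (cf. Theorem \ref{main}).

\begin{theorem}\label{first}
There are a sign $\epsilon$ and \emph{strictly positive} integers $d_b$ such that
$$\theta=\epsilon\sum_{b\in \bB(\lambda,\mu,\nu)}(-1)^{\dim O_b}\,d_b\,b^*.$$
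The number $d_b$ is the dimension of a space of semi-invariant sections of an explicit simple $\mathcal D$-module.
\end{theorem}

The same support and the same signs occur if the modification at $1$ is broken up into modifications of fundamental types at arbitrary points of the positive real axis.

Since no basis element is missing from $\theta$, it remains nonzero on special configurations of flags for as long as any invariant does. For $u\le w$ in $W$, let $X_w=\overline{BwB/B}$ and $X_w^u=X_w\cap\overline{B^-uB/B}$. For extremal weight vectors $e^\xi,e^\eta$ of two irreducible modules, let
$$K(\xi,\eta)=U(\fg)(e^\xi\otimes e^\eta)$$
be the Kostant--Kumar submodule of their tensor product \cite{Ku1}. Our second main theorem is proved in Section \ref{secrich}.

\begin{theorem}\label{second}
(a) Some invariant is nonzero on the Richardson variety $X_w^u$ if and only if $\me(g)$ is trivial for general $gB\in X_w^u$.

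(b) The module $V(\nu)$ occurs in $K(\mu,w\lambda)$ if and only if $\me(g)$ is trivial for general $gB\in X_w$.
\end{theorem}

Triviality of a bundle survives extension of the structure group. It follows that the components of Kostant--Kumar modules are carried along by any homomorphism between simply-laced groups (Corollary \ref{transfer}).

The proof of Theorem \ref{first} has three steps. First, in the Frenkel--Kac realization of the level one modules, the vector $be^\lambda$ is a symmetric function, which up to sign is a character of the simple equivariant $\mathcal D$-module attached to $O_b$. The computation is in the manner of Raicu's work on spaces of matrices \cite{Ra}, and it gives $d_b\geq0$. Next, if $d_b=0$, we extract from this $\mathcal D$-module a nonzero module over a wreath product algebra of Gan--Ginzburg \cite{GG}. The construction is a framed variant of the functor of Etingof, Loktev, Oblomkov and Rybnikov \cite{ELOR}. Finally, we show that every simple module over this algebra singles out a vertex $i$ of the diagram, and that $\varepsilon_i(b)>\mu_i$ at that vertex. This step rests on Etingof's conjecture \cite{Et} counting the finite dimensional modules of symplectic reflection algebras, which was proved by Bezrukavnikov--Losev \cite{BL}. The positivity of $d_b$ is close in spirit to the conjectures on singular parameters in \cite{BL}, and to the localization theorem for quiver varieties of type $A$ in \cite{Lo2}.

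The motivating question is the saturation conjecture of Kapovich--Millson \cite{KM}, now known in type $A$ \cite{KT} and in type $D$ \cite{OAI}. We do not settle it in type $E$. Theorem \ref{first} turns it into a statement about the one section $\theta$, but the signs $(-1)^{\dim O_b}$ obstruct the obvious attempt to finish by total positivity (see Section \ref{secex}).

\section{Notation and Preliminaries}

\subsection{Level one modules}
Let $\Lambda=\bigotimes_{i\in I}\Lambda_i$ be the ring of symmetric functions over $\bc$ in alphabets indexed by $I$, with power sums $p_k^{(i)}$. The sum of the irreducible integrable highest weight modules of level one of the affine Lie algebra $\hat\fg$ is
$$\bV=\bigoplus_{\xi\in P}\Lambda e^\xi$$
(cf. \cite{FK}). Here $h(k)=h\otimes z^k$ generate the Heisenberg algebra, and we identify $p^{(i)}_k$ with $-\alpha_i(-k)$. The vectors $e^\xi$ are the extremal weight vectors. The operator $f_i$ is the residue in $u$ of
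\begin{equation}\label{vertex}
H_i(u)\exp\Bigl(\sum_{k\geq1}\frac{\alpha_i(k)}{k}u^{-k}\Bigr)e^{-\alpha_i}u^{-\alpha_i(0)},\qquad H_i(u)=\exp\Bigl(\sum_{k\geq1}\frac{p_k^{(i)}}{k}u^k\Bigr).
\end{equation}
The shift operators $e^{-\alpha_i}$ and $e^{-\alpha_j}$ anticommute if $i,j$ are adjacent, and commute otherwise.

For dominant $\xi$ we have $U(\fg)e^\xi=V(\xi)$. For a vector $y\in\Lambda e^\eta$, write $y=D_ye^\eta$. If $y\in V(\xi)_\eta$, then $D_y$ is homogeneous of degree $(|\xi|^2-|\eta|^2)/2$, because $\fg$ preserves the energy.

\begin{lemma}\label{ward}
Let $k>m\geq0$ and $\eta_i+m\geq0$. If $y\in f_i^k\bV$ has weight $\eta$, then $D_y$ vanishes when the $i$-th alphabet is specialized to $m$ variables.
\end{lemma}

\begin{proof}
By continuity we may take the variables $x_1,\dots,x_m$ to be distinct nonzero numbers. By \eqref{vertex}, the specialization of $D_y$ has the form
$$\Res_{u_k=0}\cdots\Res_{u_1=0}\ F(u_1^{-1},\dots,u_k^{-1})\prod_{s<t}(u_t-u_s)^2\prod_{s=1}^k\frac{u_s^{-\eta_i-2k}}{(1-x_1u_s)\cdots(1-x_mu_s)},$$
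where $F$ is a polynomial. In each variable, the integrand is $O(u_s^{-2-\eta_i-m})$ at infinity. So each residue at $0$ is minus the sum of the residues at the simple poles $1/x_1,\dots,1/x_m$. Since $k>m$, in every resulting term two of the $u_s$ take the same value, and the term is zero.
\end{proof}

\subsection{The theta section}
Let $x=(x_{i,s})$, where $i\in I$ and $1\le s\le\mu_i$, be a family of positive real numbers. Put
$$\gamma_x(z)=\prod_{i,s}(1-x_{i,s}z)^{\omega_i}.$$
As a formal loop at $z=0$, this acts on $\bV$ by the substitution $p_k^{(i)}\mapsto p_k^{(i)}+\sum_sx_{i,s}^k$.

\begin{defi}\label{deftheta}
For $y\in V(\lambda)$, let $\theta_x(y)$ be the coefficient of $e^\kappa$ in $\gamma_xy$. Thus $\theta_x$ is supported on $V(\lambda)_\kappa$, where it is given by $\theta_x(y)=D_y(x)$.

Let $\me_x(g)$ be the $G_{ad}$-bundle on $\pone$ which is generically the trivial bundle, and which has the rational sections $gz^{-\lambda}$ and $\gamma_x^{-1}z^{-\kappa}$ as frames near $0$ and over $\pone\setminus\{0\}$ respectively. When every $x_{i,s}$ equals $1$, we write $\theta$ and $\me(g)$.
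\end{defi}

In this convention, a modification of type $\xi$ along $gB$, at a point with local parameter $t$, has the frame $gt^{-\xi}$. For dominant $\xi$ it depends only on $gB$. The bundle $\me_x(g)$ is modified by $\omega_i$ along $B$ at each $1/x_{i,s}$. At infinity it has the frame $z^{-\nu}$. So $\me(g)$ is the bundle of the Introduction.

\begin{lemma}\label{cell}
The bundle $\me_x(g)$ is trivial if and only if $\theta_x(ge^\lambda)\neq0$.
\end{lemma}

\begin{proof}
The affine Grassmannian of $G_{ad}$, with base point $o$, embeds in $\mathbb P(\bV)$ so that $z^{-\xi}o$ maps to the line of $e^\xi$. The coordinate of $e^0$ is nonzero exactly on the big cell $G_{ad}[z^{-1}]o$ (cf. \cite[Chapters 7 and 13]{Ku2}). By translation, the coordinate of $e^\kappa$ is nonzero exactly on $z^{-\kappa}G_{ad}[z^{-1}]o$. Hence $\theta_x(ge^\lambda)\ne0$ if and only if
$$z^\kappa\gamma_x\,gz^{-\lambda}\in G_{ad}[z^{-1}]\,G_{ad}[[z]].$$
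The left side is the transition function of $\me_x(g)$.
\end{proof}

\subsection{Quivers and the canonical basis}\label{quivers}
Orient the Dynkin diagram, and write $t(a)$ and $h(a)$ for the tail and the head of an arrow $a$. For $v=\sum v_i\alpha_i$ with $v_i\geq0$, put
$$V=\bigoplus_iV_i,\quad \dim V_i=v_i,\qquad G_v=\prod_i\operatorname{GL}(V_i),\qquad R=\bigoplus_a\Hom(V_{t(a)},V_{h(a)}).$$
The finitely many $G_v$-orbits $O_b\subset R$ are indexed by the elements $b\in\bB$ of weight $-v$. Let $\mm_b$ be the module of global sections of the simple equivariant $\mathcal D$-module with support $\overline{O}_b$. As there are finitely many orbits, $\mm_b$ has finite $G_v$-multiplicities.

Let $\mathbf i=(i_1,\dots,i_n)$ satisfy $\sum\alpha_{i_k}=v$. Choose a basis $e_1,\dots,e_n$ of $V$ with $e_k\in V_{i_k}$. Let $B_v\subset G_v$ and $R_{\mathbf i}\subset R$ consist of the elements which preserve every $\langle e_1,\dots,e_k\rangle$, and consider
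$$\pi:F_{\mathbf i}=G_v\times^{B_v}R_{\mathbf i}\to R.$$
We use the following facts from \cite{L1,L2}.

\begin{enumerate}
\item[(Q1)] The direct image $\pi_+\mathcal O_{F_{\mathbf i}}$ is a sum of shifts of the $\mm_b$. If $n_b$ is the total multiplicity of $\mm_b$, then $f_{i_n}\cdots f_{i_1}=\sum n_bb$.
\item[(Q2)] The module $\mm_b$ occurs in this direct image only in degrees congruent to $\dim F_{\mathbf i}-\dim O_b$ modulo $2$. This holds because the fibers of $\pi$ have no odd cohomology (see also \cite{Ma}).
\item[(Q3)] If $i$ is a sink, then $\varepsilon_i(b)$ is the dimension of the cokernel of $\bigoplus_{h(a)=i}V_{t(a)}\to V_i$ at a point of $O_b$.
\end{enumerate}

\section{Vertex operators and characters of $\mathcal D$-modules}

For $\eta\in P$, define the integers and the character
\begin{equation}\label{defc}
c_i=\eta_i+v_i-\sum_{h(a)=i}v_{t(a)},\qquad \chi_\eta=\bigotimes_i(\det V_i)^{c_i}.
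\end{equation}
For a family of partitions $\rho=(\rho_i)_{i\in I}$, write $S_\rho V^*=\bigotimes_iS_{\rho_i}(V_i^*)$, and let $s_\rho\in\Lambda$ be the corresponding product of Schur functions. For a $G_v$-module $M$ with finite multiplicities, put
$$\ch_\eta M=\sum_\rho\dim\bigl(M\otimes\chi_\eta\otimes S_\rho V^*\bigr)^{G_v}\,s_\rho.$$
The scalars in $G_v$ act trivially on $\mm_b$. So $\ch_\eta\mm_b$ is homogeneous of degree $\sum c_iv_i$.

\begin{proposition}\label{char}
Let $\xi\in P$ and $\eta=\xi-v$. There is a sign $\epsilon$ such that, for every $b\in\bB$ of weight $-v$,
$$be^\xi=\epsilon\,(-1)^{\dim O_b}\,(\ch_\eta\mm_b)\,e^\eta.$$
\end{proposition}

\begin{proof}
Fix a word $\mathbf i$. By \eqref{vertex},
$$f_{i_n}\cdots f_{i_1}e^\xi=\Res\ \prod_{k<l}(u_l-u_k)^{\langle\alpha_{i_k},\alpha_{i_l}\rangle}\prod_ku_k^{-\xi_{i_k}}H_{i_k}(u_k)\cdot e^{-\alpha_{i_n}}\cdots e^{-\alpha_{i_1}}e^\xi,$$
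expanded in the region $|u_1|\ll\dots\ll|u_n|$. Write $l\to k$ if there is an arrow from $i_l$ to $i_k$. Exchanging two neighboring letters which are joined by an arrow changes the sign of the rational function, and also the sign of the product of the shift operators. So we may replace the factors with exponent $-1$ by $\prod_{l\to k}(u_l-u_k)^{-1}$, and the last vector by $e^\eta$, at the cost of a sign which does not depend on $\mathbf i$. Since $c_i=\xi_i-v_i+\sum_{t(a)=i}v_{h(a)}$, this gives
\begin{equation}\label{ct}
f_{i_n}\cdots f_{i_1}e^\xi=\epsilon'\,\CT\Bigl[\,\prod_{l\to k}\frac1{1-u_k/u_l}\cdot\Phi\Bigr]e^\eta,\qquad
\Phi=\prod_{\substack{k\neq l\\ i_k=i_l}}\Bigl(1-\frac{u_k}{u_l}\Bigr)\prod_ku_k^{-c_{i_k}}H_{i_k}(u_k).
\end{equation}
Here $\CT$ is the constant term in the same expansion, and $\epsilon'$ is independent of $\mathbf i$.

Now regard $u_1,\dots,u_n$ as the weights of the diagonal torus of $G_v$ on $V^*$. The coordinate functions on $R$ have the weights $u_k/u_l$ with $l\to k$, and $R_{\mathbf i}$ is cut out by those with $k>l$. Let $m$ be its codimension, and let $\delta=H^m_{R_{\mathbf i}}(\mathcal O_R)$. This $B_v$-module has finite weight multiplicities, and its character is
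$$\prod_{l\to k,\,k<l}\frac1{1-u_k/u_l}\prod_{l\to k,\,k>l}\frac{u_l/u_k}{1-u_l/u_k}=(-1)^m\prod_{l\to k}\frac1{1-u_k/u_l},$$
again in the same expansion.

Factor $\pi$ as the closed embedding $F_{\mathbf i}\subset G_v/B_v\times R$ followed by the projection. Then the global sections of $\pi_+\mathcal O$ are computed by the de Rham complex on $G_v/B_v$ with coefficients in the homogeneous sheaf with fiber $\delta$, shifted by $\dim G_v/B_v$. By the localization formula, a weight $\zeta$ of $\delta$ contributes to the equivariant Euler characteristic of the unshifted complex the sum of the translates of $\zeta$ under all elements of the Weyl group of $G_v$. By Bott's theorem, only finitely many weights affect any one isotypic component. Weyl's integration formula and the Cauchy identity
$$\prod_kH_{i_k}(u_k)=\sum_\rho s_\rho(u)\,s_\rho$$
therefore give
$$\sum_j(-1)^j\ch_\eta\mathcal H^j(\pi_+\mathcal O)=(-1)^{m+\dim G_v/B_v}\,\CT\Bigl[\,\prod_{l\to k}\frac1{1-u_k/u_l}\cdot\Phi\Bigr].$$
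By (Q1) and (Q2), the left side is $\sum_bn_b(-1)^{\dim F_{\mathbf i}-\dim O_b}\ch_\eta\mm_b$. Moreover, $\dim F_{\mathbf i}=\dim G_v/B_v+\dim R-m$. Comparing with \eqref{ct}, we obtain
$$\sum_bn_b\,be^\xi=\epsilon'(-1)^{\dim R}\sum_bn_b(-1)^{\dim O_b}(\ch_\eta\mm_b)e^\eta.$$
The monomials $\sum n_bb$ span the weight space of $U^-$, so the proposition follows.
\end{proof}

We shall need to change the orientation. Let $x^a_{pq}$ be the matrix entries of the arrow $a$, where $p$ indexes a basis of $V_{h(a)}$ and $q$ indexes a basis of $V_{t(a)}$. Let $\partial^a_{pq}$ be the corresponding derivatives. On an equivariant $\mathcal D$-module, the matrix unit $E_{pq}\in\mathfrak{gl}(V_i)$ acts by
\begin{equation}\label{moment}
E_{pq}=\sum_{t(a)=i}\sum_s x^a_{sp}\partial^a_{sq}-\sum_{h(a)=i}\sum_sx^a_{qs}\partial^a_{ps}.
\end{equation}
If $\bar a$ is the reverse of $a$, the Fourier transform identifies the two Weyl algebras by $x^{\bar a}_{qp}=\partial^a_{pq}$ and $\partial^{\bar a}_{qp}=-x^a_{pq}$. The following is the $\mathcal D$-module form of a result of Lusztig.

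\begin{lemma}\label{fourier}
The Fourier transform of $\mm_b$ is the module $\mm_b$ for the new orientation. The $G_v$-module $\mm_b\otimes\chi_\eta$ is the same for the two orientations.
\end{lemma}

\begin{proof}
Let $a$ go from $i$ to $j$. By \eqref{moment}, the transform is equivariant for the old action twisted by $(\det V_i)^{v_j}\otimes(\det V_j)^{-v_i}$. By \eqref{defc}, the character $\chi_\eta$ changes by the inverse of this twist. This proves the second assertion. The transform is simple, so it is $\mm_{b'}$ for some $b'$. By Proposition \ref{char}, $b'e^\xi=\pm be^\xi$ for all $\xi$, and hence $b'=b$.
\end{proof}

\section{Modules over wreath product algebras}

\subsection{The algebras}
We describe the algebra $\ma_r(\eta)$ of Gan--Ginzburg \cite{GG} through its modules. In their notation, the parameters are $-\eta$ and $1$. The definition makes sense for any quiver without loops and any numbers $\eta_i$.

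\begin{defi}
An $\ma_r(\eta)$-module is a vector space $N=\bigoplus_{\mathbf j\in I^r}N_{\mathbf j}$ with the following structure. We call $j_l$ the \emph{color} of the $l$-th place.

The symmetric group $S_r$ acts on $N$, permuting the places. For each arrow $a$ and each place $l$, there is an operator $X_{a,l}$ which changes the $l$-th color from $h(a)$ to $t(a)$, and an operator $Y_{a,l}$ which changes it from $t(a)$ to $h(a)$. Both are zero on the other summands, and $S_r$ permutes them through the index $l$. Let $s_{lm}$ denote a transposition. The relations are as follows.

\begin{enumerate}
\item[(R1)] On $N_{\mathbf j}$ with $j_l=i$,
$$\sum_{t(a)=i}X_{a,l}Y_{a,l}-\sum_{h(a)=i}Y_{a,l}X_{a,l}=\sum_{m\neq l,\ j_m=i}s_{lm}-\eta_i.$$
\item[(R2)] On $N_{\mathbf j}$ with $j_l=t(a)$ and $j_m=h(a)$, we have $[Y_{a,l},X_{a,m}]=s_{lm}$. All other commutators of operators at different places vanish.
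\end{enumerate}
\end{defi}

\subsection{Modules coming from $\mathcal D$-modules}
Let $\eta\in P$, and let $\zeta$ be a dominant weight. Put $W_i=\bc^{\zeta_i}$, and regard a linear map $W_i\to V_i$ as one more arrow with head $i$, called a \emph{framing} arrow. Consider the simple equivariant $\mathcal D$-module
$$\widetilde\mm_b=\mm_b\otimes\bc\Bigl[\bigoplus_i\Hom(W_i,V_i)\Bigr]=\mm_b\otimes\Sym\Bigl(\bigoplus_iV_i^*\otimes W_i\Bigr).$$
For $r\geq0$, define
$$N^r=N^r(b,\eta,\zeta)=\bigl(\widetilde\mm_b\otimes\chi_\eta\otimes(V^*)^{\otimes r}\bigr)^{G_v}.$$
Here $\chi_\eta$ is still given by \eqref{defc} for the unframed quiver. The action of the scalars fixes the degree in the framing variables, so $N^r$ is finite dimensional. It is graded by $I^r$, and $S_r$ acts on it.

Let $e^p$ denote the dual basis vectors. For an arrow $a$ and $n\in\widetilde\mm_b$, set
\begin{equation}\label{XY}
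X_a(n\otimes e^p)=\sum_qx^a_{pq}n\otimes e^q,\qquad Y_a(n\otimes e^q)=\sum_p\partial^a_{pq}n\otimes e^p.
\end{equation}
These maps commute with $G_v$. Applied at the $l$-th tensor factor, they give operators $X_{a,l}$ and $Y_{a,l}$.

\begin{proposition}\label{module}
Let $r\geq1$, and assume that $\zeta=0$ or that $N^{r-1}=0$. Then the operators attached to the arrows of the Dynkin quiver make $N^r$ an $\ma_r(\eta+\zeta)$-module.
\end{proposition}

\begin{proof}
The relations (R2) are the Weyl algebra relations for $x^a_{pq}$ and $\partial^a_{pq}$.

To check (R1), first include the framing arrow at $i$ in the sum on its left side, and call the resulting operator $C$. Let $\mathsf e^{(m)}_{pq}$ be the operator $e^q\mapsto e^p$ on the summand $V_i^*$ of the $m$-th tensor factor, extended by zero. From \eqref{moment} and \eqref{XY}, on vectors with $j_l=i$ we get
$$C=\sum_{p,q}\mathsf e^{(l)}_{pq}E_{pq}-\sum_{h(a)=i}v_{t(a)}-\zeta_i,$$
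where $E_{pq}$ acts on $\widetilde\mm_b$ and $a$ runs over the Dynkin arrows. On $G_v$-invariant vectors,
$$E_{pq}=\sum_m\mathsf e^{(m)}_{qp}-c_i\delta_{pq}.$$
The term $m=l$ contributes $v_i$ to $C$, and a term $m\neq l$ with $j_m=i$ contributes $s_{lm}$. So, by \eqref{defc},
$$C=\sum_{m\neq l,\ j_m=i}s_{lm}+v_i-c_i-\sum_{h(a)=i}v_{t(a)}-\zeta_i=\sum_{m\neq l,\ j_m=i}s_{lm}-\eta_i-\zeta_i.$$
Finally, for the framing arrow $a$, the operator $X_{a,l}$ takes values in $N^{r-1}\otimes W_i^*$, which is zero by hypothesis. Hence this arrow contributes nothing to $C$.
\end{proof}

\subsection{Simple modules}
Let $\nu\in P$. Extend the Dynkin quiver by the affine vertex $0$, and choose an irrational number $\nu_0$. Let $\hat\ma_r$ be the algebra attached to the affine quiver and the parameters $\nu_0$, $(\nu_i)_{i\in I}$. Let $\delta$ now denote the primitive imaginary root, with coefficients $\delta_i$, and put $t=\nu_0+\sum_{i\in I}\delta_i\nu_i$.

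By \cite{GG}, the algebra $\hat\ma_r$ is Morita equivalent to a symplectic reflection algebra of a wreath product. In the normalization of \cite{Et}, its parameters are, up to sign, the numbers $\nu_i/t$ and $k=1/t$. In particular, $k$ is irrational. We use the following case of Etingof's conjecture \cite{Et}. It is a theorem of Bezrukavnikov--Losev \cite{BL}; the derived equivalences of \cite{GL,Lo1} pass from quantized quiver varieties to the full symplectic reflection algebra at all parameters, spherical or not.

\begin{theorem}\label{count}
Let $\mathfrak a\subset\hat\fg$ be generated by the Cartan subalgebra and the root spaces of those real roots $\alpha+m\delta$ for which $(\langle\nu,\alpha\rangle+m)/t\in\mathbb Z$. Let $L^{\mathfrak a}$ be the $\mathfrak a$-submodule of the basic module $L(\Lambda_0)$ generated by all its extremal weight vectors. Then the number of finite dimensional simple $\hat\ma_r$-modules is the dimension of the weight space of $L^{\mathfrak a}$ of weight $\Lambda_0-r\delta$.
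\end{theorem}

Since $t$ is irrational, the condition on $\alpha+m\delta$ says that $m=-\langle\nu,\alpha\rangle$. So the translation automorphism of $\hat\fg$ attached to $\nu$ carries $[\mathfrak a,\mathfrak a]$ to $\fg$. It carries the extremal weight vectors to the vectors $e^\xi$, and the weight space of weight $\Lambda_0-r\delta$ to the degree $r$ part of $\Lambda e^{\pm\nu}$. The sign does not affect dimensions. Thus the number of simple modules is
\begin{equation}\label{number}
\sum_\xi\dim V(\xi)_\nu,\qquad\text{summed over the dominant $\xi$ with }|\xi|^2=|\nu|^2+2r.
\end{equation}

The following consequence is the key to the proof of Theorem \ref{first}.

\begin{proposition}\label{color}
Let $\nu$ be dominant, let $r\geq1$, and let $S$ be a finite dimensional simple $\ma_r(\nu)$-module. Then there is a vertex $i\in I$ which occurs in every $\mathbf j$ with $S_{\mathbf j}\neq0$.
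\end{proposition}

\begin{proof}
Take $\xi$ as in \eqref{number}, and $b'\in\bB$ with $0\neq b'e^\xi\in V(\xi)_\nu$. By Proposition \ref{module}, $N(b')=N^r(b',\nu,0)$ is an $\ma_r(\nu)$-module. By Schur--Weyl duality, its Frobenius character as an $I^r$-graded $S_r$-module is $\ch_\nu\mm_{b'}$. By Proposition \ref{char}, this equals $\pm D_{b'e^\xi}$.

The submodules $V(\xi)\subset\bV$ are pairwise non-isomorphic, so these characters are linearly independent. Their number is \eqref{number}. Every $\ma_r(\nu)$-module is an $\hat\ma_r$-module in which the color $0$ does not occur. By Theorem \ref{count}, the classes of the $N(b')$ therefore span the rational Grothendieck group of finite dimensional $\hat\ma_r$-modules. It follows that $S$ is a composition factor of some $N(b')$.

As $r\geq1$, we have $b'\neq1$, so $b'\in f_iU^-$ for some $i$. By Lemma \ref{ward} with $k=1$ and $m=0$, the character of $N(b')$ vanishes when the $i$-th alphabet is empty. This means that $N(b')_{\mathbf j}=0$ whenever $i$ does not occur in $\mathbf j$. The same then holds for the subquotient $S$.
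\end{proof}

\section{The coefficients of the theta section}

Return to the dominant weights $\lambda,\mu,\nu$, with $\kappa=\nu-\mu$ and $v=\lambda-\kappa$. We may assume that $v$ is a sum of simple roots, since otherwise $V(\lambda)_\kappa=0$. The following contains Theorem \ref{first}.

\begin{theorem}\label{main}
Let $x=(x_{i,s})$ be any family of positive real numbers as in Definition \ref{deftheta}. Then
$$\theta_x=\epsilon\sum_{b\in\bB(\lambda,\mu,\nu)}(-1)^{\dim O_b}\,d_b(x)\,b^*,\qquad\text{with every }d_b(x)>0.$$
Here $d_b(x)$ is the trace of the diagonal matrix $x\in\prod_i\operatorname{GL}_{\mu_i}$ on $N^0(b,\kappa,\mu)$.
\end{theorem}

\begin{proof}
Let $b\in\bB$ satisfy $0\neq be^\lambda\in V(\lambda)_\kappa$, and write $N^r=N^r(b,\kappa,\mu)$. By the Cauchy decomposition of $\Sym(\bigoplus_i V_i^*\otimes W_i)$, the trace $d_b(x)$ of $x$ on $N^0$ is $(\ch_\kappa\mm_b)(x)$. So Proposition \ref{char} gives
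$$\theta_x(be^\lambda)=\epsilon(-1)^{\dim O_b}d_b(x).$$
If $\varepsilon_i(b)>\mu_i$ for some $i$, this is zero by Lemma \ref{ward}, because $\kappa_i+\mu_i=\nu_i\geq0$. If $N^0\neq0$, then $d_b(x)>0$. It remains to prove the implication
\begin{equation}\label{goal}
N^0=0\ \Longrightarrow\ \varepsilon_i(b)>\mu_i\text{ for some }i.
\end{equation}

Assume that $N^0=0$. Since $be^\lambda\neq0$, we have $\ch_\kappa\mm_b\neq0$, and so some $N^r$ is nonzero. Take the least such $r$; then $r\geq1$. By Proposition \ref{module}, $N^r$ is an $\ma_r(\nu)$-module. Let $S$ be a simple submodule, and let $i$ be a vertex given by Proposition \ref{color}.

Among the $\mathbf j$ with $S_{\mathbf j}\neq0$, choose one in which $i$ occurs as few times as possible. It occurs at least once, so after a permutation we may assume that $j_1=i$. Take $0\ne n\in S_{\mathbf j}$. Any operator which changes the first color lowers the number of occurrences of $i$, and hence kills $n$. Thus
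\begin{equation}\label{stuck}
X_{a,1}n=0\ \text{ if }h(a)=i,\qquad Y_{a,1}n=0\ \text{ if }t(a)=i.
\end{equation}
The first equation also holds for the framing arrow at $i$, because $N^{r-1}=0$.

Now reverse all the arrows with tail $i$, using Lemma \ref{fourier}. This changes neither $b$ nor the space $N^r$, and it turns $Y_a$ into $X_{\bar a}$. So we may assume that $i$ is a sink. Let $(x_{pq})$ be the matrix of coordinate functions of the map
$$W_i\oplus\bigoplus_{h(a)=i}V_{t(a)}\longrightarrow V_i,$$
and let $Z$ be the closed subset of the framed representation space where this map is not surjective. Write $n=\sum_pn_p\otimes e^p$ with respect to the first tensor factor. Then \eqref{stuck} says that
$$\sum_px_{pq}n_p=0\quad\text{for all }q.$$
By Cramer's rule, every $v_i\times v_i$ minor of $(x_{pq})$ kills every $n_p$. Hence $\widetilde\mm_b$ has a nonzero section supported on $Z$. The sections supported on $Z$ form a $\mathcal D$-submodule, and $\widetilde\mm_b$ is simple. So its whole support $\overline O_b\times\bigoplus_j\Hom(W_j,V_j)$ lies in $Z$.

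Thus, at a point of $O_b$, no linear map from $W_i$ can surject onto the cokernel of $\bigoplus_{h(a)=i}V_{t(a)}\to V_i$. This cokernel therefore has dimension greater than $\mu_i$. By (Q3), $\varepsilon_i(b)>\mu_i$. This proves \eqref{goal} and the theorem.
\end{proof}

\section{Richardson varieties and Kostant--Kumar modules}\label{secrich}

For a subvariety $Z\subset G/B$, let $V_Z\subset V(\lambda)$ be the span of the vectors $ge^\lambda$ with $gB\in Z$.

\begin{theorem}\label{rich}
Let $Z\subset G/B$ be irreducible, and assume that $V_Z$ is spanned by canonical basis vectors. For any family $x$ of positive real numbers, the following are equivalent.

(a) Some invariant is nonzero on $V_Z$.

(b) We have $be^\lambda\in V_Z$ for some $b\in\bB(\lambda,\mu,\nu)$.

(c) The bundle $\me_x(g)$ is trivial for general $gB\in Z$.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem \ref{prv}. By Theorem \ref{main}, (b) holds if and only if $\theta_x$ is nonzero on $V_Z$. By Lemma \ref{cell}, this is (c).
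\end{proof}

In particular, condition (c) does not depend on the positions of the points $1/x_{i,s}$ on the positive axis, even when some of them coincide.

\begin{proof}[Proof of Theorem \ref{second}]
For $Z=X_w^u$, the space $V_Z$ is the intersection of a Demazure module with an opposite Demazure module \cite{BrL}. Both are spanned by canonical basis vectors \cite{Ka}. So (a) follows from Theorem \ref{rich}.

For (b), note that $K(\mu,w\lambda)=U^-(e^\mu\otimes V_{X_w})$. The coefficient of $e^\nu$ vanishes on $\sum_if_iV(\nu)$. So a $G$-map $T:V(\mu)\otimes V(\lambda)\to V(\nu)$ is nonzero on $K(\mu,w\lambda)$ if and only if the associated invariant is nonzero on $V_{X_w}$. By complete reducibility, such a $T$ exists exactly when $V(\nu)$ occurs in $K(\mu,w\lambda)$. Now apply (a) with $u=e$.
\end{proof}

For any $\xi\in P$, let $V(\xi)$ denote the irreducible module with extremal weight $\xi$.

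\begin{corollary}\label{transfer}
Let $\iota:G\to G'$ be a homomorphism of simply-connected, simply-laced simple groups which maps $H$ into the maximal torus of $G'$. Identify weights with coweights for both groups. Let $\xi,\eta,\nu$ be weights of $G$ whose images under $\iota$ are weights of $G'$. If $V(\nu)$ occurs in $K(\xi,\eta)$, then the $G'$-module $V(\iota\nu)$ occurs in $K(\iota\xi,\iota\eta)$.
\end{corollary}

\begin{proof}
Conjugating the pair $(\xi,\eta)$ and the weight $\nu$ by $W$, we may assume that $\xi=\mu$ and $\nu$ are dominant and that $\eta=w\lambda$. By Theorem \ref{second}, $\me(g)$ is trivial for some $g=h\dot w$ with $h\in B$, where $\dot w$ represents $w$. Extending the structure group, we get a trivial $G'_{ad}$-bundle. (Both bundles lift to the quotient of $G$ whose cocharacter lattice is generated by the roots and $\xi,\eta,\nu$. This quotient maps to $G'_{ad}$, and a lift of a trivial bundle on $\pone$ through a central isogeny is trivial.)

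This $G'_{ad}$-bundle is the modification of the trivial bundle by the cocharacters $\operatorname{Ad}(\iota h)\iota\eta$ at $0$, $\iota\mu$ at $1$ and $-\iota\nu$ at $\infty$. Triviality is an open condition. So it persists when we move the flag at $\infty$ into general position with respect to the flag at $1$.

After a conjugation, Lemma \ref{cell}, Theorem \ref{main} and Theorem \ref{prv} apply to $G'$. They give a $G'$-map to $V(\iota\nu)$ which is nonzero on $e^{\iota\mu}\otimes\iota(h)e^{\iota\eta}$. The element $\iota(h)$ lies in the parabolic subgroup defined by $\iota\mu$, so it preserves the line of $e^{\iota\mu}$. Hence this vector belongs to $K(\iota\xi,\iota\eta)$.
\end{proof}

\section{Example: the group $\operatorname{SL}_2$ and the adjoint representation of $\operatorname{SL}_3$}\label{secex}

\textbf{Example 1.} Let $G=\operatorname{SL}_2$, and regard weights as integers, so that $\nu=\lambda+\mu-2v$. The space $R$ is a point and $c=\lambda-v$. For $v\leq\lambda$, Proposition \ref{char} says that $f^{(v)}e^\lambda$ is, up to sign, the Schur function of the rectangle with $v$ rows and $\lambda-v$ columns. If also $v\leq\mu$, then $d_b$ is the number of plane partitions in a box with sides
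$$v,\qquad\lambda-v,\qquad\mu-v.$$
The three sides are the halves of the slacks in the three triangle inequalities.

\textbf{Example 2.} Let $G=\operatorname{SL}_3$, $\lambda=\alpha_1+\alpha_2$ and $\nu=\mu$. Orient the diagram from $1$ to $2$. Then $R$ is a line and $(c_1,c_2)=(1,0)$. The open orbit corresponds to $f_1f_2$ and the origin to $f_2f_1$. The two characters are $p_1^{(1)}$ and $p_1^{(2)}$ respectively. Hence
$$\theta=\pm\bigl(\mu_1\,(f_1f_2)^*-\mu_2\,(f_2f_1)^*\bigr).$$
Each term is present exactly when the corresponding basis vector is an invariant. When $\mu$ is regular, the two signs differ, so $\theta$ vanishes at some totally positive flag. Thus the word ``general'' in Theorem \ref{second} cannot be replaced by ``totally positive''.

\end{document}
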